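\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cut}[1]{\|#1\|_\square}

\begin{document}
\title{Common pairs of uncommon graphs exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair of graphs $(H_1,H_2)$ is $(p,1-p)$-\emph{common} if a suitably weighted count of red copies of $H_1$ and blue copies of $H_2$ in a large complete graph is asymptotically smallest when the edges are colored red independently with probability $p$. Behague, Morrison and Noel conjectured that every such pair has a member that is common in the classical sense. We disprove this with two connected uncommon graphs that form a $(1/2,1/2)$-common pair. We also determine, for every $p$, which graphs occur in a $(p,1-p)$-common pair. In particular, a graph occurs in some common pair if and only if it is $K_4$-free.
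\end{abstract}
\maketitle

\section{Introduction}

Color the edges of a large complete graph red and blue. How few red copies of a graph $H_1$ and blue copies of a graph $H_2$ can there be, and when is a random coloring the best one?

In the diagonal case $H_1=H_2=H$, the graph $H$ is called \emph{common} if the uniformly random coloring is asymptotically optimal. Triangles are common by a theorem of Goodman~\cite{Go}. Erd\H{o}s~\cite{Er} expected the same of all cliques, and Burr and Rosta~\cite{BR} of all graphs, but counterexamples were found by Sidorenko~\cite{Si} and Thomason~\cite{Th}. In fact no common graph contains $K_4$~\cite{JST}. On the positive side, Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR} proved that the $5$-wheel is common, and common graphs of arbitrarily large chromatic number and connectivity are now known~\cite{KVW,KL}.

Behague, Morrison and Noel~\cite{BMN1,BMN2} developed the off-diagonal theory of $(p,1-p)$-\emph{common pairs} (Definition~\ref{def}). They gave many examples, and extended the $K_4$ obstruction to pairs. They also conjectured~\cite[Conjecture~8.4]{BMN2} that if $(H_1,H_2)$ is $(p,1-p)$-common for some $p\in(0,1)$, then at least one of $H_1$ and $H_2$ is common. The closest earlier phenomenon that we know of is due to Lee and Noel~\cite{LN}, who found an uncommon graph $H$ such that two disjoint copies of $H$ form a common graph. This gives no counterexample, since $(H,H)$ is $(1/2,1/2)$-common only when $H$ is common.

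We will show in Theorem~\ref{thm:main} that the conjecture is false, even for connected graphs and $p=1/2$. Our two graphs are uncommon for different reasons, and each repairs the defect of the other. One has a triangle and no $4$-cycle, and is beaten by a small perturbation of the random coloring. The other has too few edges for its chromatic number, and is beaten by a Tur\'an coloring. In Theorem~\ref{thm:partner} we then determine all $H$ and $p$ for which $H$ has a partner $H'$ making $(H,H')$ a $(p,1-p)$-common pair.

One step of the proofs resembles the certificate of~\cite{HHKNR}: we apply the Cauchy--Schwarz inequality to one-vertex extensions that vanish on random graphs, and add the result to its image under complementation. Near a random coloring, two such squares control every term in the density of a $K_4$-free graph except the triangle term, and that term cancels between the colors. No computer is needed. Signed estimates of this kind go back to Lov\'asz~\cite{Lo1}; see also~\cite{CHL}. Treating nearly random colorings separately, and using complete bipartite graphs to profit from the others, follows~\cite{KNNVW,KVW}.

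\section{Preliminaries}

Graphs are finite and simple, and $v(F)$ and $e(F)$ are the numbers of vertices and edges of $F$. We use the language of graph limits~\cite{Lo2}. A \emph{kernel} is a bounded symmetric measurable function on $[0,1]^2$, and a \emph{graphon} is a kernel with values in $[0,1]$. Put
$$t(F,W)=\int\prod_{uu'\in E(F)}W(x_u,x_{u'})\,dx .$$
If $F$ has a root, $t_z(F,W)$ is the same integral with the root fixed at $z$. For rooted graphs $A$ and $F$, the graph $A\cdot F^N$ consists of $A$ and $N$ copies of $F$ with all roots identified. We write $|X|$ for the measure of $X$. Under the cut distance the space of graphons is compact and every $t(F,\cdot)$ is continuous.

\begin{definition}\label{def}
A graph $H$ is \emph{common} if $t(H,W)+t(H,1-W)\ge2^{1-e(H)}$ for every graphon $W$. Let $p\in(0,1)$ and $q=1-p$, and let $H_i$ have $e_i\ge1$ edges. The pair $(H_1,H_2)$ is \emph{$(p,1-p)$-common} if every graphon $W$ satisfies
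\begin{equation}\label{eq:def}
\frac p{e_1}(a-1)+\frac q{e_2}(b-1)\ge0,\qquad\text{where}\quad a=\frac{t(H_1,W)}{p^{e_1}},\quad b=\frac{t(H_2,1-W)}{q^{e_2}}.
\end{equation}
\end{definition}

A graph $F$ is \emph{Sidorenko} if $t(F,W)\ge t(K_2,W)^{e(F)}$ for all graphons $W$. Complete bipartite graphs are Sidorenko by Jensen's inequality, and for $C_4$ equality holds only at constant graphons~\cite{CGW}. Conlon and Lee~\cite{CL} proved that the inclusion graph between the $i$-subsets and the $j$-subsets of a finite set is weakly norming, and therefore Sidorenko.

\subsection{Squares that vanish on random graphs}

Given a graphon $W$, let $\rho=t(K_2,W)$, $d(x)=\int W(x,y)\,dy$ and $U=W-\rho$, and put
$$\tau=t(K_3,U),\qquad \nu=t(K_{1,2},U)=\int(d-\rho)^2,\qquad\gamma=t(C_4,U),\qquad\Gamma=\nu+\gamma .$$
Passing to $1-W$ changes the sign of $\tau$ and preserves $\nu$ and $\gamma$. Let $U^2$ be the kernel of the operator square of $U$. Then $\gamma=\iint (U^2)^2$ and $\tau=\iint U\cdot U^2$, so
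\begin{equation}\label{eq:basic}
\tau^2\le\gamma,\qquad \nu\le\|U\|_{\rm op}^2\le\sqrt\gamma .
\end{equation}
A statement holds for $W$ \emph{close to} $p$ if it holds whenever $\cut{W-p}$ is less than some positive constant. As $\cut{W-p}\to0$, we have $\rho\to p$ and $\Gamma\to0$.

\begin{lemma}\label{lem:expand}
Let $F$ be a $K_4$-free graph with $T$ triangles. For $W$ close to $p$,
$$1+\frac{T\tau}{\rho^3}-O(\sqrt{\gamma\Gamma})\le\frac{t(F,W)}{\rho^{e(F)}}\le1+\frac{T\tau}{\rho^3}+O(\Gamma),$$
where the constants depend only on $F$ and $p$.
\end{lemma}
\begin{proof}
The middle quantity equals $\sum_{J\subseteq E(F)}\rho^{-|J|}t(J,U)$, where $J$ is viewed as a graph without isolated vertices. The empty set and the triangles contribute $1+T\tau/\rho^3$, and nonempty matchings contribute $0$. A star with $j\ge2$ edges has density $\int(d-\rho)^j$, of absolute value at most $\nu$. The total contribution of these stars is $\sum_{u\in V(F)}\bigl(\int(d/\rho)^{\deg u}-1\bigr)$, which is nonnegative by Jensen's inequality.

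Any other $J$ has nonadjacent vertices $u,u'$ of degrees $i\ge2$ and $j\ge1$. Indeed, otherwise every vertex of degree at least two is adjacent to all the others. Such a vertex exists, and since $J$ is not complete, $J$ has a leaf. This forces $J$ to be a star.

Consider the one-vertex extensions $f_k(x_1,\dots,x_k)=\int\prod_{l\le k}U(x_l,y)\,dy$. We have $\|f_k\|_2^2=\iint(U^2)^k$, which equals $\nu$ for $k=1$ and is at most $\gamma$ for $k\ge2$. Integrate out $u$ and $u'$, bound the remaining edge factors by $1$, and apply the Cauchy--Schwarz inequality. This gives $|t(J,U)|\le\|f_i\|_2\|f_j\|_2\le\sqrt{\gamma\Gamma}$.
\end{proof}

Complete bipartite graphs supply these two squares with a positive sign.

\begin{lemma}\label{lem:gain}
Fix $s\ge2$. For $W$ close to $p$, simultaneously for all $m\ge s$,
$$m^{-2}\log t(K_{m,m},W)\ge\log\rho+\frac\nu4+\frac{(s-1)\gamma}{128}.$$
\end{lemma}
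\begin{proof}
Let $V(x,y)=W(x,y)-d(y)$ and
$$D(y,y')=\int V(x,y)V(x,y')\,dx=U^2(y,y')-(d(y)-\rho)(d(y')-\rho).$$
The codegree of $y$ and $y'$ in $W$ is $d(y)d(y')+D(y,y')$. Hence
$$t(K_{2,s},W)=\sum_{j=0}^s\binom sj\iint\bigl(d(y)d(y')\bigr)^{s-j}D(y,y')^j .$$
The $j$-th integral is the squared $L^2$-norm of $\int d(y)^{s-j}\prod_{l\le j}V(x_l,y)\,dy$, so we may keep only $j=0$ and $j=2$. The term $j=0$ is at least $(\rho^2+\nu)^s\ge\rho^{2s}(1+s\nu)$.

Let $Y=\{y:d(y)\ge(1-1/s)\rho\}$. Its complement has measure at most $s^2\nu/\rho^2$, and $(d(y)d(y'))^{s-2}\ge\rho^{2s}/8$ on $Y\times Y$. The second formula for $D$ gives $\iint D^2\ge\gamma/2-\nu^2$. Also $D(y,\cdot)$ is the image of $V(\cdot,y)$ under $U$, so $\int D(y,y')^2dy'\le\sqrt\gamma$ by~\eqref{eq:basic}. Thus $\iint_{Y\times Y}D^2\ge\gamma/2-o(1)\nu$ as $W\to p$, and
$$t(K_{2,s},W)\ge\rho^{2s}\Bigl(1+(s-o(1))\nu+\frac{s(s-1)\gamma}{32}\Bigr).$$
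For $W$ close to $p$, the logarithm of this is at least $2s\log\rho+s\nu/2+s(s-1)\gamma/64$. Finally, Jensen's inequality gives $t(K_{m,m},W)\ge t(K_{2,m},W)^{m/2}\ge t(K_{2,s},W)^{m^2/(2s)}$.
\end{proof}

The point of the next lemma is that its error term does not grow with $N$.

\begin{lemma}\label{lem:glue}
Let $A$ and $F$ be rooted graphs whose roots are not isolated, where $A$ is $K_4$-free and has $T$ triangles. There are $C$ and $N_0$ such that for $W$ close to $p$, simultaneously for all $N\ge N_0$,
$$t(A\cdot F^N,W)\ge\rho^{e(A)}\Bigl(1+\frac{T\tau}{\rho^3}-C\Gamma\Bigr)t(F,W)^N .$$
\end{lemma}
\begin{proof}
Let $\alpha(z)=t_z(A,W)/\rho^{e(A)}$ and $\kappa(z)=t_z(F,W)/t(F,W)$, and let $i,j\ge1$ be the degrees of the two roots. Replacing $W$ by $\rho$ on an edge that avoids the root changes a rooted density by at most $\cut U$. Therefore $\alpha=(d/\rho)^i+o(1)$ and $\kappa=(d/\rho)^j+o(1)$ uniformly in $z$ as $W\to p$. So there is $N_0\ge2$ such that, for $W$ close to $p$, the inequality $\alpha(z)<1/2$ implies $\kappa(z)\le1-1/N_0$.

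We claim that for $N\ge N_0$, pointwise,
\begin{equation}\label{eq:point}
\alpha\kappa^N\ge\alpha-2(\alpha-1)^2+N(\kappa-1).
\end{equation}
If $\alpha<1/2$, the right side is negative. If $\alpha\ge1/2$, then
$$\alpha\kappa^N\ge2\kappa^{N/2}-\frac1\alpha\ge2-\frac1\alpha+N(\kappa-1)=\alpha-\frac{(\alpha-1)^2}\alpha+N(\kappa-1),$$
and the claim follows.

Lemma~\ref{lem:expand}, applied to $A$ and to $A\cdot A$, gives $\int\alpha=1+T\tau/\rho^3+O(\Gamma)$ and $\int\alpha^2=1+2T\tau/\rho^3+O(\Gamma)$. Hence $\int(\alpha-1)^2=O(\Gamma)$. Since $\int\kappa=1$, integrating~\eqref{eq:point} proves the lemma.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm:main}
There are connected graphs $H_1$ and $H_2$, neither of which is common, such that $(H_1,H_2)$ is $(1/2,1/2)$-common.
\end{theorem}
\begin{proof}
Let $L$ be the inclusion graph between the $159$-subsets and the $160$-subsets of a $319$-element set, and put $\ell=e(L)$. This graph is connected, bipartite, $C_4$-free and Sidorenko. It is $160$-regular, so $v(L)=\ell/80$.

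Let $Q$ be the triangle-free Mycielski graph of chromatic number $5$~\cite{My}, which has $23$ vertices and $T=71$ edges. Add isolated vertices to $Q$ until there are $2T$ vertices, and join a new root to all of them. The resulting rooted graph $A$ is $K_4$-free and $6$-chromatic, and it has $3T$ edges and $T$ triangles.

Root $K_3$, $L$ and $K_{4,4}$ arbitrarily and, for a large integer $N$, define
$$H_1=K_3\cdot L^{16N},\qquad H_2=A\cdot(K_{4,4})^{T\ell N}.$$
Then $e_1=3+16\ell N$ and $e_2=Te_1$, so~\eqref{eq:def} reads
\begin{equation}\label{eq:goal}
(a-1)+\frac{b-1}T\ge0 .
\end{equation}

\smallskip\noindent\emph{Neither graph is common.}
For $H_2$ we use a Tur\'an coloring, as in~\cite{Fo}. If $W$ is the balanced complete $5$-partite graphon, then $t(H_2,W)=0$ and
$$t(H_2,1-W)=5^{-2T-7T\ell N}<2^{-3T-16T\ell N}=2^{-e_2},$$
because $5^2>2^3$ and $5^7>2^{16}$.

For $H_1$, split $[0,1]$ into $r$ equal parts, and let $S$ equal $1-1/r$ inside the parts and $-1/r$ between them. The rows of $S$ integrate to zero, so every graph with a leaf has density zero in $S$. Also $t(C_k,S)=(r-1)/r^k$.

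Take $W=(1+x+\eta S)/2$ with $x=-\eta^3t(K_3,S)/e_1$. The only subgraphs of $H_1$ with at most six edges and minimum degree at least two are the triangle and the $6$-cycles. Let $n_6$ be the number of the latter. As $\eta\to0$,
\begin{align*}
2^{e_1-1}\bigl(t(H_1,W)+t(H_1,1-W)\bigr)-1
&=\binom{e_1}2x^2+(e_1-3)x\eta^3t(K_3,S)+n_6\eta^6t(C_6,S)+O(\eta^7)\\
&\le\eta^6\,\frac{r-1}{r^6}\Bigl(n_6-\frac{r-1}4\Bigr)+O(\eta^7).
\end{align*}
This is negative when $r>4n_6+1$ and $\eta$ is small.

\smallskip\noindent\emph{Graphons close to $1/2$.}
We prove~\eqref{eq:goal} for all large $N$ in a neighborhood of $1/2$ that does not depend on $N$. By Bernoulli's inequality it suffices to show $a+b^{1/T}\ge2$. Put $x=2\rho-1$, $P=(1+x)^{e_1}$ and $M=(1-x)^{e_1}$. Lemma~\ref{lem:gain} gives $t(K_{4,4},1-W)\ge(1-\rho)^{16}(1+\Gamma/8)$. Since $L$ is Sidorenko, Lemma~\ref{lem:glue} yields
$$a\ge P\Bigl(1+\frac\tau{\rho^3}-C\Gamma\Bigr),\qquad b\ge M^T\Bigl(1-\frac{T\tau}{(1-\rho)^3}-C\Gamma\Bigr)\Bigl(1+\frac\Gamma8\Bigr)^{T\ell N}.$$
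Using $\tau^2\le\Gamma$ and $\ell\ge16$, we obtain a constant $K$, independent of $N$, such that
$$a\ge P\bigl(1+8\tau-K(x^2+\Gamma)\bigr),\qquad b^{1/T}\ge M\bigl(1-8\tau-K(x^2+\Gamma)+N\Gamma\bigr).$$
Here the neighborhood is chosen so that $|x|\le1/2$ and $8|\tau|+K(x^2+\Gamma)\le1/2$.

If $\max(P,M)\ge4$, then $a+b^{1/T}>2$. Otherwise $(1+|x|)^{e_1}<4$, and so $M\ge(1+|x|)^{-2e_1}>1/16$ and $|P-M|\le8e_1|x|$. Moreover $P+M\ge2+e_1^2x^2/2$. Consequently
\begin{align}
a+b^{1/T}&\ge2+\frac{e_1^2x^2}2-64e_1|x\tau|-8K(x^2+\Gamma)+\frac{N\Gamma}{16}\notag\\
&\ge2+\Bigl(\frac{e_1^2}4-8K\Bigr)x^2+\Bigl(\frac N{16}-8K-4096\Bigr)\Gamma,\label{eq:local}
\end{align}
which is at least $2$ for large $N$.

\smallskip\noindent\emph{All other graphons.}
We claim that, unless $W=1/2$ almost everywhere, one of the following holds on a set of $z$ of positive measure:
\begin{itemize}
\item[(R)] $t_z(K_3,W)>0$ and $t_z(L,W)>2^{-\ell}$;
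\item[(B)] $t_z(A,1-W)>0$ and $t_z(K_{4,4},1-W)>2^{-16}$.
\end{itemize}
If $W$ has average $\sigma$ on $Y\times Y$, then $\int_Yt_z(L,W)\,dz\ge|Y|^{v(L)}\sigma^\ell$, because $L$ is Sidorenko. Thus (R) follows once we find a set $Y$ with
\begin{equation}\label{eq:Y}
t_z(K_3,W)>0\ \text{ for almost all }z\in Y,\qquad |Y|^{v(L)}\sigma^\ell>2^{-\ell}.
\end{equation}

Suppose first that $\rho>1/2$, and let $Z=\{z:t_z(K_3,W)=0\}$. If some $z\in Z$ has $d(z)>1/4$, then $X=\{y:W(z,y)>0\}$ has measure greater than $1/4$, and $W=0$ almost everywhere on $X\times X$. Since $4^{-7}>2^{-16}$, (B) holds almost everywhere on $X$. Otherwise let $Y=[0,1]\setminus Z$. Then
$$\iint_{Y\times Y}W\ge\rho-|Z|/2>|Y|/2,$$
so $|Y|>0$ and $\sigma>1/(2|Y|)$. As $v(L)\le\ell$, this gives~\eqref{eq:Y}.

Now suppose that $\rho\le1/2$ and that (B) does not hold on a set of positive measure. We have $t(K_{4,4},1-W)\ge t(C_4,1-W)^4>2^{-16}$. Hence some $z$ satisfies both $t_z(K_{4,4},1-W)>2^{-16}$ and $t_z(A,1-W)=0$. The first condition gives $1-d(z)>1/16$, so $X=\{y:W(z,y)<1\}$ has measure greater than $1/16$. The second says that $Q$, and hence $K_{23}$, has density zero in $1-W$ restricted to $X$.

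Call $y'$ a blue neighbor of $y$ if $W(y,y')<1$. Suppose that a positive measure of points of $X$ have more than $|X|/4$ blue neighbors in $X$. Then replace $X$ by the blue neighborhood in $X$ of a typical such point, and repeat. Each step reduces by one the order of a clique that has density zero. After at most $21$ steps we reach a set $Y$ with $|Y|\ge4^{-21}/16=2^{-46}$, in which almost every point has at most $|Y|/4$ blue neighbors. Then $t_z(K_3,W)>0$ almost everywhere on $Y$, and $\sigma\ge3/4$. Since $(3/2)^{80}>2^{46}$, we again get~\eqref{eq:Y}. The claim is proved.

Write $a_N$ and $b_N$ for the values of $a$ and $b$, so that
\begin{align*}
a_N&=8\int t_z(K_3,W)\bigl(2^\ell t_z(L,W)\bigr)^{16N}dz,\\
b_N&=2^{3T}\int t_z(A,1-W)\bigl(2^{16}t_z(K_{4,4},1-W)\bigr)^{T\ell N}dz .
\end{align*}
By the claim, one of these sequences tends to infinity. Both are log-convex in $N$, with $a_0\le8$ and $b_0\le2^{3T}$. Therefore the open sets
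$$\mathcal O_N=\{W:\ a_N>8\ \text{ or }\ b_N>2^{3T}\}$$
increase with $N$ and cover all graphons other than $1/2$. The complement of the neighborhood used above is compact, so it lies in $\mathcal O_N$ for all large $N$. Finally,~\eqref{eq:goal} holds strictly on $\mathcal O_N$.
\end{proof}

The proof also identifies the minimizer. For large $N$, equality in~\eqref{eq:goal} forces $x=\Gamma=0$ in~\eqref{eq:local}, that is, $W=1/2$ almost everywhere. So the random coloring is the only optimal one for the pair, although it is not optimal for either graph alone.

We turn to the graphs that have a partner. Define
$$\mu(H)=\min\{t(H,W):\ t(K_3,1-W)=0\}.$$
The minimum exists by compactness and is positive by Ramsey's theorem.

\begin{theorem}\label{thm:partner}
Let $H$ have at least one edge, and let $p\in(0,1)$. There is a graph $H'$ such that $(H,H')$ is $(p,1-p)$-common if and only if
\begin{itemize}
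\item[(i)] $H$ is triangle-free, or
\item[(ii)] $H$ contains a triangle but no $K_4$, the number $p^2/(1-p)^2$ is rational, and $p^{e(H)}<\mu(H)$.
\end{itemize}
In particular, $H$ occurs in a common pair for some $p$ if and only if $H$ is $K_4$-free.
\end{theorem}

For example, Goodman's theorem gives $\mu(K_3)=1/4$. Thus the triangle has a partner exactly when $p<4^{-1/3}$ and $p^2/(1-p)^2$ is rational.

\begin{proof}
Necessity is checked in Appendix~\ref{app:nec}. Assume (i) or (ii). Let $H$ have $e$ edges and $T$ triangles. Put $q=1-p$ and $\theta=Tq^2/(ep^2)$, which is rational.

We will choose $R$ and then $m$. The graph $H'$ will be a disjoint union of copies of $K_{R,R,R}$ and $K_{m,m}$, in which the former hold a fraction $\alpha=3\theta/R\le1/2$ of the edges. Its number of edges $e'$ can be made arbitrarily large. In the notation of~\eqref{eq:def} we have $b=\exp(e'B_m)$, where
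$$B_m=\frac\alpha{3R^2}\log t(K_{R,R,R},1-W)+\frac{1-\alpha}{m^2}\log t(K_{m,m},1-W)-\log q .$$
The first term is omitted if $T=0$.

For any graphon $G$, Jensen's inequality shows that $t(K_{m,m},G)^{1/m^2}$ is nondecreasing in $m$. Its limit is $\|G\|_\infty$, as one sees by restricting the two sides of $K_{m,m}$ to a rectangle on which the average of $G$ is nearly $\|G\|_\infty$. In particular, $B_m$ is nondecreasing.

\smallskip\noindent\emph{The choice of $R$.}
We show that, for large $R$,
\begin{equation}\label{eq:dich}
\text{every graphon $W\ne p$ has }a>1\text{ or }\lim_mB_m>0 .
\end{equation}
Suppose $a\le1$, and write $\|1-W\|_\infty=q+\beta$. Then $W\ge p-\beta$ almost everywhere, and expanding $t(H,W)$ around this constant gives
\begin{equation}\label{eq:floor}
p^e\ge t(H,W)\ge(p-\beta)^e+e(p-\beta)^{e-1}(\rho-p+\beta).
\end{equation}
As $W\neq p$, it follows that $\beta>0$. If $T=0$, then $\lim B_m=\log(1+\beta/q)>0$.

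Let $T>0$. Since $p^e<\mu(H)$, compactness gives $\delta_0>0$ such that $t(K_3,1-W)\ge\delta_0$ whenever $a\le1$. Consider the graphon $G=(1-W)/(q+\beta)$ and put $\delta=t(K_3,G)\ge\delta_0$. We have
$$1-\delta\le3\bigl(1-t(K_2,G)\bigr)\le3(\rho-p+\beta)/q .$$
If $\beta\le p/2$, then~\eqref{eq:floor} gives $\rho-p+\beta\le2^{e-1}\beta$. Hence $1-\delta=O(\beta)$, and this is trivial if $\beta>p/2$. Lemma~\ref{lem:blow}, with a fixed integer $k>1/\delta_0$, now gives $\log t(K_{R,R,R},G)\ge-O(\beta R^2)$. All these constants depend only on $H$ and $p$. Therefore
$$\lim_mB_m=\log(1+\beta/q)+\frac\alpha{3R^2}\log t(K_{R,R,R},G)\ge\beta-O(\alpha\beta),$$
which is positive if $R$ is large. Fix such an $R$.

\smallskip\noindent\emph{Graphons close to $p$.}
Put $\varepsilon=\rho-p$ and $\Lambda=\varepsilon+\theta\tau/q^2$. Apply Lemma~\ref{lem:expand} to $H$ and $K_{R,R,R}$, and Lemma~\ref{lem:gain} with a parameter $s$ to be chosen. Using $\tau^2\le\gamma$, we get for all $m\ge s$
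$$\frac pe(a-1)\ge\Lambda-O(\varepsilon^2+\sqrt{\gamma\Gamma}),\qquad
B_m\ge-\frac\Lambda q-O(\varepsilon^2+\sqrt{\gamma\Gamma})+\frac\nu8+\frac{(s-1)\gamma}{256}.$$
The implied constants do not depend on $s$ or $m$. For every $\eta>0$ we have $\sqrt{\gamma\Gamma}\le\eta\nu+(1+1/\eta)\gamma$. So there is $K$, independent of $s$ and $m$, such that
\begin{align*}
\frac pe(a-1)&\ge\Lambda-K(\varepsilon^2+\gamma)-\frac{q\nu}{16},\\
B_m&\ge B:=-\frac\Lambda q-K(\varepsilon^2+\gamma)+\frac\nu{16}+\frac{(s-1)\gamma}{256}.
\end{align*}
For $W$ close to $p$ we have $K\varepsilon^2\le|\varepsilon|/2$ and $(K+s)\gamma\le\sqrt\gamma$. The definition of $B$ and~\eqref{eq:basic} then give $\varepsilon^2\le K'(B^2+\gamma)$, with $K'$ independent of $s$.

Put $M=6KK'/q$. The quotient $(\exp(uB)-1)/u$ is nondecreasing in $u>0$. Hence, if $e'\ge M$ and $W$ is so close to $p$ that $|MB|\le1$, then
$$\frac{b-1}{e'}\ge\frac{\exp(MB)-1}M\ge B+\frac{MB^2}3 .$$
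When the two colors are added, $\Lambda$ and $\nu$ cancel:
$$\frac pe(a-1)+\frac q{e'}(b-1)\ge-2K(\varepsilon^2+\gamma)+\frac{q(s-1)\gamma}{256}+2KK'B^2\ge\Bigl(\frac{q(s-1)}{256}-2K-2KK'\Bigr)\gamma .$$
Fix $s$ so that the last coefficient is positive. Then~\eqref{eq:def} holds in a fixed neighborhood of $p$, for all $m\ge s$ and $e'\ge M$.

\smallskip\noindent\emph{All other graphons.}
By~\eqref{eq:dich}, the increasing open sets $\{a>1\}\cup\{B_m>0\}$ cover the compact complement of that neighborhood. Fix $m\ge s$ for which one of them covers it. On this complement the continuous function $\max(a,\exp B_m)$ is at least $1+c$, for some $c>0$. Choose $e'\ge M$ so large that
$$\frac{pc}e\ge\frac q{e'}\qquad\text{and}\qquad\frac q{e'}\bigl((1+c)^{e'}-1\bigr)\ge\frac pe .$$
Then~\eqref{eq:def} holds on the complement as well.
\end{proof}

\section{Conclusion}

We have seen that two uncommon graphs can form a common pair, and that $K_4$ is the only obstruction to belonging to some common pair. The graph $H_2$ in Theorem~\ref{thm:main} owes its uncommonness to its chromatic number. This suggests the following question: is there a common pair consisting of two uncommon three-colorable graphs?

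\begin{thebibliography}{HHKNR}
\bibitem[BMN1]{BMN1} N. Behague, N. Morrison and J. A. Noel, Common pairs of graphs, arXiv:2208.02045.
\bibitem[BMN2]{BMN2} N. Behague, N. Morrison and J. A. Noel, Off-diagonal commonality of graphs via entropy, arXiv:2307.03788.
\bibitem[BR]{BR} S. A. Burr and V. Rosta, On the Ramsey multiplicities of graphs---problems and recent results, \emph{J. Graph Theory} 4 (1980), 347--361.
\bibitem[CGW]{CGW} F. R. K. Chung, R. L. Graham and R. M. Wilson, Quasi-random graphs, \emph{Combinatorica} 9 (1989), 345--362.
\bibitem[CL]{CL} D. Conlon and J. Lee, Finite reflection groups and graph norms, \emph{Adv. Math.} 315 (2017), 130--165.
\bibitem[CHL]{CHL} E. Cs\'oka, T. Hubai and L. Lov\'asz, Locally common graphs, \emph{J. Graph Theory} 102 (2023).
\bibitem[Er]{Er} P. Erd\H{o}s, On the number of complete subgraphs contained in certain graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 459--464.
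\bibitem[Fo]{Fo} J. Fox, There exist graphs with super-exponential Ramsey multiplicity constant, \emph{J. Graph Theory} 57 (2008), 89--98.
\bibitem[Go]{Go} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.
\bibitem[HHKNR]{HHKNR} H. Hatami, J. Hladk\'y, D. Kr\'al', S. Norine and A. Razborov, Non-three-colourable common graphs exist, \emph{Combin. Probab. Comput.} 21 (2012), 734--742.
\bibitem[JST]{JST} C. Jagger, P. \v{S}\v{t}ov\'{\i}\v{c}ek and A. Thomason, Multiplicities of subgraphs, \emph{Combinatorica} 16 (1996), 123--141.
\bibitem[KL]{KL} S. Ko and J. Lee, Common graphs with arbitrary connectivity and chromatic number, arXiv:2207.09427.
\bibitem[KNNVW]{KNNVW} D. Kr\'al', J. A. Noel, S. Norin, J. Volec and F. Wei, Non-bipartite $k$-common graphs, \emph{Combinatorica} 42 (2022), 87--114.
\bibitem[KVW]{KVW} D. Kr\'al', J. Volec and F. Wei, Common graphs with arbitrary chromatic number, arXiv:2206.05800.
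\bibitem[LN]{LN} J.-b. Lee and J. A. Noel, Disconnected common graphs via supersaturation, arXiv:2303.09296.
\bibitem[Lo1]{Lo1} L. Lov\'asz, Subgraph densities in signed graphons and the local Simonovits--Sidorenko conjecture, \emph{Electron. J. Combin.} 18 (2011), P127.
\bibitem[Lo2]{Lo2} L. Lov\'asz, \emph{Large Networks and Graph Limits}, Amer. Math. Soc., 2012.
\bibitem[My]{My} J. Mycielski, Sur le coloriage des graphes, \emph{Colloq. Math.} 3 (1955), 161--162.
\bibitem[Ni]{Ni} V. Nikiforov, Graphs with many $r$-cliques have large complete $r$-partite subgraphs, \emph{Bull. London Math. Soc.} 40 (2008), 23--25.
\bibitem[Si]{Si} A. Sidorenko, Cycles in graphs and functional inequalities, \emph{Math. Notes} 46 (1989), 877--882.
\bibitem[Th]{Th} A. Thomason, A disproof of a conjecture of Erd\H{o}s in Ramsey theory, \emph{J. London Math. Soc.} 39 (1989), 246--255.
\end{thebibliography}

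\appendix
\section{Blow-ups of the triangle}

The following is a counting version of an argument of Nikiforov~\cite{Ni}. We need it in a form that loses little when the triangle density is near $1$.

\begin{lemma}\label{lem:blow}
Let $k\ge2$ be an integer and $\varphi(u)=\max\{0,(ku-1)/(k-1)\}$. For every graphon $G$ and every $R\ge1$,
$$t(K_{R,R,R},G)\ge\varphi\bigl(t(K_3,G)\bigr)^{k^2R^2}.$$
\end{lemma}
\begin{proof}
Put $n=kR$. If $n$ numbers in $[0,1]$ have mean $u$, then the expected product of a random $R$ of them is at least $\varphi(u)^R$. Indeed, after fewer than $R$ of them have been drawn, the remaining ones have mean at least $(nu-R)/(n-R)$.

Let $c(y,z)=\int G(x,y)G(x,z)\,dx$. Given points $y_1,\dots,y_n,z_1,\dots,z_n$, let $\Pi=\prod_{i,j}G(y_i,z_j)$, and let $\bar c$ be the mean of the $n^2$ numbers $c(y_i,z_j)$. For $R$-subsets $I,J$ of $\{1,\dots,n\}$, put
$$c_{IJ}=\int\prod_{i\in I}G(x,y_i)\prod_{j\in J}G(x,z_j)\,dx .$$
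Then $t(K_{R,R,R},G)\ge\int\Pi\,c_{IJ}^R$. Let $u(x)$ and $u'(x)$ be the means of the $G(x,y_i)$ and of the $G(x,z_j)$. Since $\varphi$ is convex and nondecreasing, the average of $c_{IJ}$ over $I$ and $J$ is at least
$$\int\varphi(u)^R\varphi(u')^R\ge\int\varphi(uu')^{2R}\ge\varphi(\bar c)^{2R}.$$
Moreover, $\varphi(\bar c)^{2R^2}\ge\varphi(\bar c)^{n^2}\ge\prod_{i,j}\varphi(c(y_i,z_j))$. The last step is trivial if a factor vanishes, and otherwise it is the AM--GM inequality. Averaging over $I,J$ and using Jensen's inequality, we obtain
$$t(K_{R,R,R},G)\ge t\bigl(K_{n,n},G\varphi(c)\bigr)\ge\Bigl(\iint G\varphi(c)\Bigr)^{n^2}\ge\varphi\bigl(t(K_3,G)\bigr)^{n^2}.\qedhere$$
\end{proof}

\section{Necessity in Theorem~\ref{thm:partner}}\label{app:nec}

The balance equation and the $K_4$ obstruction below are due to Behague, Morrison and Noel~\cite{BMN1}, the latter extending~\cite{JST}. We include short proofs for completeness. Let $(H,H')$ be $(p,1-p)$-common, where the two graphs have $e,e'$ edges and $T,T'$ triangles, and suppose that $T>0$.

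Take $W=p+\eta S$, where $S$ has zero row integrals and $t(K_3,S)\ne0$. The left side of~\eqref{eq:def} is
$$\eta^3t(K_3,S)\Bigl(\frac T{ep^2}-\frac{T'}{e'q^2}\Bigr)+O(\eta^4).$$
Both signs of $\eta$ are allowed, so $T/(ep^2)=T'/(e'q^2)$. Hence $p^2/q^2$ is rational and $T'>0$. If $t(K_3,1-W)=0$, then $b=0$, and~\eqref{eq:def} forces $a>1$. Thus $p^e<\mu(H)$.

Finally, suppose that $H$ contains $K_4$. Consider the kernel on four equal parts that is $1$ inside the parts and $-1$ between them. Its rows integrate to $-1/2$, its $K_4$-density is $-1/2$, and its $C_4$-density is $1/4$. Take its $r$-th tensor power with $r$ odd, and add the constant $\vartheta=2^{-r}$. The resulting kernel $S$ has zero row integrals and $|S|\le2$.

Write $K_4^-$ for $K_4$ minus an edge. Every kernel $S'$ satisfies $|t(K_4^-,S')|\le\|S'\|_\infty t(C_4,S')$. It follows that
$$t(K_4,S)=-\vartheta+O(\vartheta^2),\qquad t(C_4,S)=O(\vartheta^2),\qquad t(K_4^-,S)=O(\vartheta^2).$$
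Let $W$ be $p$ plus a copy of $\frac12\min(p,q)S$ rescaled to $[0,\xi]^2$. Then the left side of~\eqref{eq:def} is a polynomial in $\xi$ divisible by $\xi^3$. The coefficient of $\xi^3$ vanishes by the balance equation. The coefficient of $\xi^4$ is a fixed linear combination of the three densities above, in which $t(K_4,S)$ has positive weight. It is negative for large $r$, so~\eqref{eq:def} fails for small $\xi$. This contradiction shows that $H$ is $K_4$-free.

\end{document}
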